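\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts,geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Oi}{O_\infty}

\title{Sharp regularity at the pole for the Green function of $p-$Laplace operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_\lambda$ be the regular part of the Dirichlet Green function of $-\Delta_p u-\lambda|u|^{p-2}u$ in a bounded domain of $\R^N$, with $1<p\leq N$ and $\lambda<\lambda_1$. We expand $H_\lambda$ to all orders at the pole and determine its optimal regularity there. The function $H_0$ is always of class $C^{1,\alpha}$ near the pole, and the sharp exponent is explicit. For $\lambda\neq0$, the function $H_\lambda$ is H\"older continuous if and only if $N<p^2$.
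\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^N$, $N\geq2$, be a bounded domain, $x_0\in\Omega$ and $1<p\leq N$. For $\lambda$ below the first Dirichlet eigenvalue $\lambda_1$ of $-\Delta_p$, the Green function $G_\lambda$ is defined by the problem
\begin{equation}\label{green}
\begin{cases}
-\Delta_pG-\lambda G^{p-1}=\delta_{x_0}\qquad&\text{in }\Omega\\
G\geq0&\text{in }\Omega\\
G=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here we ask that $G^{p-1},|\nabla G|^{p-1}\in L^1(\Omega)$, that the equation holds in the sense of distributions, and that $\eta G\in W^{1,p}_0(\Omega)$ for all $\eta\in C^\infty(\R^N)$ vanishing near $x_0$. Set
$$r=|x-x_0|,\qquad\theta=\frac{x-x_0}{r},\qquad a=\frac{N-p}{p-1},\qquad c_0=(N\omega_N)^{-\frac1{p-1}},$$
where $\omega_N$ is the volume of the unit ball. The fundamental solution of $-\Delta_p$ is $\Gamma=\frac{c_0}{a}r^{-a}$ if $p<N$ and $\Gamma=-c_0\log r$ if $p=N$. Our subject is the behavior at $x_0$ of the regular part $H_\lambda=G_\lambda-\Gamma$.

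\medskip\noindent By Serrin's work \cite{Se64,Se65}, a positive solution of
\begin{equation}\label{eq}
-\Delta_pu=\lambda u^{p-1}
\end{equation}
with a non-removable singularity at $x_0$ is comparable to $\Gamma$. For $\lambda=0$, Kichenassamy and V\'eron \cite{KV} showed that $H_0$ is bounded and continuous at $x_0$, and Manfredi \cite{Ma} described the singularity in detail when $N=2$. Angeloni and Esposito \cite{AE} proved by Moser iteration that $H_0$ is H\"older continuous at $x_0$, with an unspecified exponent, and left its higher regularity as an open question. The best result we know in general dimension is due to Agostiniani and Borghini \cite{AB}: if $p<N$, then $|D^j(H_0-H_0(x_0))|\leq Cr^{\alpha-j}$ for $j\leq2$ and some $\alpha\in(0,1)$. This does not tell whether $\nabla H_0$ is bounded. For $\lambda\neq0$ and $p\geq2$, it is shown in \cite{AE} that \eqref{green} has a unique solution in the class
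\begin{equation}\label{class}
\nabla H_\lambda\in L^{\bar q}(\Omega),\qquad\bar q=\frac{N(p-1)}{N-1},
\end{equation}
and that $H_\lambda$ is H\"older continuous at $x_0$ if in addition $p>\frac N2$.

\medskip\noindent We answer the question of \cite{AE} and find the optimal form of both results. The relevant exponents come from the linearization of $\Delta_p$ at $\Gamma$. Up to a weight, it is the Gilbarg--Serrin operator \cite{GS}
\begin{equation}\label{defL}
\cL=r^2\big(\Delta+(p-2)\partial_r^2\big)=I(r\partial_r)+\Delta_{\Sp},\qquad I(\sigma)=(p-1)\sigma(\sigma+a).
\end{equation}
Let $\gamma_k\geq0$ be defined by $I(\gamma_k)=k(k+N-2)$, so that $\cL(r^{\gamma_k}Y_k)=0$ for every spherical harmonic $Y_k$ of degree $k$. Then $\gamma_0=0$, $\gamma_1=1$ and
$$\gamma_2=\frac{\sqrt{(N-p)^2+8N(p-1)}-(N-p)}{2(p-1)}.$$
Since $I(2)=2N+2(p-2)$ and $I(4)>2N$, we have $1<\gamma_2<2$ if $p>2$, $\gamma_2=2$ if $p=2$, and $2<\gamma_2<4$ if $p<2$.

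We write $f=\Oi(r^s)$ if $f$ is smooth in a punctured ball around $x_0$ and $|D^jf|\leq C_jr^{s-j}$ there for all $j\geq0$. For $s=m+\alpha$, with $m\geq0$ an integer and $0<\alpha\leq1$, we set $\cC^s=C^{m,\alpha}$. If $s>0$, a function which is $\Oi(r^s)$ is of class $\cC^s$ near $x_0$.

\medskip\noindent We begin with the $p-$harmonic case.
\begin{theorem}\label{thm0}
Let $\Omega\subset\R^N$ be a bounded domain, $x_0\in\Omega$ and $1<p\leq N$. Then $H_0$ is of class $\cC^{\gamma_2}$ near $x_0$, and
\begin{equation}\label{exp0}
H_0(x)=H_0(x_0)+\langle\nabla H_0(x_0),x-x_0\rangle+r^{\gamma_2}Y(\theta)+\Oi(r^{\gamma_2+\delta})
\end{equation}
for some $\delta>0$ and some spherical harmonic $Y$ of degree two. The exponent is optimal for every $p\neq2$: if $\Omega$ is an ellipsoid centered at $x_0$ and is not a ball, then $H_0$ is not of class $\cC^s$ near $x_0$ for any $s>\gamma_2$.
\end{theorem}
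Thus $H_0$ is always $C^{1,\alpha}$ near the pole, it is $C^2$ there if $p\leq2$, and in general it is not $C^{1,1}$ if $p>2$.

\medskip\noindent When $\lambda\neq0$ a second exponent and a radial correction appear:
$$\beta=p-a=\frac{p^2-N}{p-1},\qquad
\Theta(r)=\begin{cases}
\dfrac{c_0a^{1-p}}{p(N-p^2)}\,r^\beta&\text{if }p<N,\ N\neq p^2\\[3mm]
\dfrac{c_0a^{1-p}}{N-p}\,\log\dfrac1r&\text{if }N=p^2\\[2mm]
0&\text{if }p=N.
\end{cases}$$
\begin{theorem}\label{thm1}
Let $\Omega\subset\R^N$ be a bounded domain, $x_0\in\Omega$, $1<p\leq N$ and $\lambda<\lambda_1$, $\lambda\neq0$. Problem \eqref{green} has exactly one solution, and this solution satisfies \eqref{class}. Near $x_0$, the regular part $H_\lambda$ is H\"older continuous if $N<p^2$ and unbounded if $N\geq p^2$.

More precisely, let $(p,N)\neq(2,2)$ and $s_*=\min\{\beta,\gamma_2\}$. There are $\delta>0$, $A\in\R$, $b\in\R^N$ and a spherical harmonic $Y$ of degree two such that
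\begin{equation}\label{exp1}
H_\lambda(x)=\lambda\Theta(r)+A+\langle b,x-x_0\rangle+r^{\gamma_2}Y(\theta)+\Oi(r^{s_*+\delta}).
\end{equation}
If $N<p^2$, then $H_\lambda$ is of class $\cC^{s_*}$ near $x_0$. The exponent $s_*$ cannot be increased for any $\Omega$ when $\beta\leq\gamma_2$, nor for the ellipsoids of Theorem \ref{thm0} when $\beta>\gamma_2$.
\end{theorem}
The case $p=N=2$ is classical: $-\Delta H_\lambda=\lambda G_\lambda\in L^q_{\rm loc}$ for all $q<\infty$, so that $H_\lambda\in C^{1,\alpha}_{\rm loc}$ for all $\alpha<1$. In comparison with \cite{AE}, the assumptions $p\geq2$ and \eqref{class} are removed, and $p>\frac N2$ is replaced by the necessary and sufficient condition $p>\sqrt N$. The range $N<p^2$ is that of the low dimensions for the quasi-linear Brezis--Nirenberg problem, where the value $H_\lambda(x_0)$ plays a central role \cite{AE2}.

The new content of Theorem \ref{thm1} is the behavior of $H_\lambda$. Existence and uniqueness of minimal positive Green functions for the $p-$Laplacian with a potential go back to Pinchover and Tintarev \cite{PT}, see also \cite{FP}. We include short proofs in the setting of \eqref{green}.

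\medskip\noindent Formulas \eqref{exp0} and \eqref{exp1} are the beginning of a complete expansion, which is a purely local fact. Let $\Sigma$ be the set of finite non-empty sums, with repetitions allowed, of the numbers $p$ and $a+\gamma_k$, $k\geq0$. It is a locally finite subset of $[0,+\infty)$, and it contains $0$ only if $p=N$. By a \emph{coefficient} we mean a function $P(t,\theta)$ which is a polynomial in $t$ over $C^\infty(\Sp)$.
\begin{theorem}\label{thmfull}
Let $1<p\leq N$ and $\lambda\in\R$. Let $u>0$ solve \eqref{eq} in a punctured neighborhood of $x_0$, with a non-removable singularity at $x_0$. Then there are $\ell>0$ and coefficients $P_s$, $s\in\Sigma$, such that
$$\frac u\ell=\Gamma+\sum_{s\in\Sigma,\ s<\tau}r^{s-a}P_s(\log r,\theta)+\Oi(r^{\tau-a})$$
for every $\tau\in(0,+\infty)\setminus\Sigma$. If $p=N$, then $P_0$ is a constant.
\end{theorem}
We make no claim on the convergence of the series. The passage from a first power decay to an expansion follows the classical scheme of Kondrat'ev \cite{Ko}, used for other nonlinear isolated singularities in \cite{HLL,KMPS}. The difficulty is to start it, because the available information $u-\ell\Gamma=o(\Gamma)$ lies exactly at the root $-a$ of $I$. We compare $u$ with its reflections, which removes the radial mode, and then recover the radial mode from the flux of $u$. No restriction on $p$ is needed for this, and no integrability of $\nabla H_\lambda$ is assumed.

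\medskip\noindent Section 2 contains the first order asymptotics and the construction of $G_\lambda$, and Section 3 its uniqueness. The expansions are proved in Section 4 and their optimality in Section 5. From now on $x_0=0$ and $B_R=B_R(0)$.

\section{Isolated singularities and construction of the Green function}
We use freely the weak comparison principle for $\Delta_p$, the local bounds and the Harnack inequality of \cite{Se64,Tr}, and the interior $C^{1,\alpha}$ estimates of \cite{DiB,To}. We also use the following theorem of Serrin \cite{Se65}: a positive solution of \eqref{eq} in a punctured ball either extends to a solution in the whole ball or satisfies
\begin{equation}\label{serrin}
C^{-1}\Gamma\leq u\leq C\Gamma\qquad\text{near }0.
\end{equation}
The next result is in \cite{KV} for $\lambda=0$; for the limit of $u/\Gamma$ in the presence of a potential see \cite{FP,PT}. We give a proof which covers all the derivatives and treats $p<N$ and $p=N$ together.

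\begin{proposition}\label{first}
Let $\lambda\in\R$ and let $u$ be a solution of \eqref{eq} in a punctured ball satisfying \eqref{serrin}. Then $u$ is smooth in a smaller punctured ball, and there is $\ell>0$ such that, as $r\to0$,
\begin{equation}\label{small}
\frac u\Gamma\to\ell,\qquad r^{a+j}|D^j(u-\ell\Gamma)|\to0\quad\text{for all }j\geq1.
\end{equation}
Moreover $-\Delta_pu-\lambda u^{p-1}=\ell^{p-1}\delta_0$, and
\begin{equation}\label{flux}
-\int_{\partial B_r}|\nabla u|^{p-2}\partial_ru=\ell^{p-1}+O(r).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{serrin} there is $K>0$ with $|\lambda|u^{p-1}\leq Kr^{1-N}$ near $0$. Set
$$m(r)=\min_{\partial B_r}u,\qquad\ell=\liminf_{r\to0}\frac{m(r)}{\Gamma(r)}\in(0,+\infty).$$
Given $c>0$, take $R_c>0$ small and define
$$\Phi_c(r)=\int_r^{R_c}\big[(cc_0)^{p-1}-Ks\big]^{\frac1{p-1}}s^{-a-1}\,ds,\qquad0<r\leq R_c.$$
Then $\Phi_c/\Gamma\to c$ as $r\to0$. Since $(a+1)(p-1)=N-1$, we have $-\Delta_p\Phi_c=-Kr^{1-N}\leq-\Delta_pu$. By comparison on annuli, $g_c=m-\Phi_c$ satisfies
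\begin{equation}\label{three}
g_c(s)\geq\min\{g_c(s_1),g_c(s_2)\}\qquad\text{for }0<s_1<s<s_2\leq R_c.
\end{equation}
If $c<\ell$, then $g_c(s_1)\to+\infty$ as $s_1\to0$, so that $g_c(s)\geq g_c(\rho)$ for $s<\rho\leq R_c$. If $c>\ell$, there is $s_0$ with $g_c(s_0)<g_c(R_c)$. By \eqref{three} we get $g_c(\rho)<g_c(R_c)$ for all $\rho<s_0$, and then $g_c(s)\geq g_c(\rho)$ for $\rho<s\leq R_c$.

\medskip\noindent Set $u_\rho(y)=\rho^a(u(\rho y)-m(\rho))$ and $\Gamma^*(y)=\Gamma(|y|)-\Gamma(1)$. Observe that $\rho^a(\Phi_c(\rho|y|)-\Phi_c(\rho))\to c\Gamma^*(y)$ as $\rho\to0$. Using $c\uparrow\ell$ for $|y|\leq1$ and $c\downarrow\ell$ for $|y|\geq1$, we obtain
$$u_\rho\geq\ell\Gamma^*-o(1)\qquad\text{locally uniformly in }\R^N\setminus\{0\}.$$
Furthermore $\min_{\partial B_1}u_\rho=0$ and $|\Delta_pu_\rho|\leq K\rho|y|^{1-N}$. By the Harnack inequality $u_\rho$ is locally uniformly bounded, hence precompact in $C^1_{\rm loc}(\R^N\setminus\{0\})$.

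Any limit $v$ is $p-$harmonic, lies above $\ell\Gamma^*$, and touches it at a point of $\partial B_1$. At a contact point $\nabla v=\ell\nabla\Gamma\neq0$, so $v-\ell\Gamma^*$ solves a linear uniformly elliptic equation nearby. By the strong maximum principle the contact set is open, and therefore $v=\ell\Gamma^*$. Thus $u_\rho\to\ell\Gamma^*$ in $C^1_{\rm loc}$. This is \eqref{small} for $j=1$, and integration along rays gives $u/\Gamma\to\ell$.

\medskip\noindent The equation for $u_\rho$ is
$$-\Delta_pu_\rho=\lambda\rho^p\big(u_\rho+\rho^am(\rho)\big)^{p-1}.$$
If $p<N$, then $u_\rho+\rho^am(\rho)\to\ell\Gamma>0$. If $p=N$, the right hand side is a polynomial in $u_\rho$ whose coefficients tend to zero. Since $\nabla u_\rho$ stays away from zero on compact sets, Schauder theory gives uniform local $C^j$ bounds for every $j$, and \eqref{small} follows. Finally, the left hand side of \eqref{flux} tends to $\ell^{p-1}$ as $r\to0$. Integration by parts outside small balls then gives the Dirac mass, and shows that the left hand side of \eqref{flux} equals $\ell^{p-1}+\lambda\int_{B_r}u^{p-1}=\ell^{p-1}+O(r)$.
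\end{proof}

\begin{theorem}\label{exist}
Let $1<p\leq N$ and $\lambda<\lambda_1$. Then \eqref{green} has a solution. Every solution is positive in $\Omega\setminus\{0\}$, is bounded away from $0$, and satisfies \eqref{small} with $\ell=1$.
\end{theorem}
\begin{proof}
The functional $J(v)=\int_\Omega(|\nabla v|^p-\lambda|v|^p)$ is coercive on $W^{1,p}_0(\Omega)$. For small $\epsilon>0$, let $v_\epsilon\geq0$ minimize it under the constraint $v=1$ in $B_\epsilon$. Then $v_\epsilon$ is a positive solution of \eqref{eq} in $\Omega\setminus\overline{B_\epsilon}$. Fix $\bar x\in\Omega\setminus\{0\}$ and set $u_\epsilon=v_\epsilon/v_\epsilon(\bar x)$. By the Harnack inequality, along a sequence $u_\epsilon$ converges in $C^1_{\rm loc}(\Omega\setminus\{0\})$ to a positive solution $u$.

Let $\eta\geq0$ be smooth, equal to $0$ near the origin and to $1$ outside a ball compactly contained in $\Omega$. On the support of $\nabla\eta$ the functions $u_\epsilon$ are bounded in $C^1$, so testing the equation with $\eta^pu_\epsilon$ gives $J(\eta u_\epsilon)\leq C$. Hence $\eta u\in W^{1,p}_0(\Omega)$. If the singularity were removable, $u$ would be a non-trivial solution of \eqref{eq} in $W^{1,p}_0(\Omega)$, and $J(u)=0$ would contradict coercivity. So Proposition \ref{first} applies and $u/\ell$ solves \eqref{green}.

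\medskip\noindent Now let $G$ be any solution. It is positive by the Harnack inequality. Its extension by zero is a subsolution of $-\Delta_pG=|\lambda|G^{p-1}$ in $\R^N\setminus\{0\}$, hence it is locally bounded there. The Dirac mass prevents the singularity from being removable, and forces $\ell=1$ in Proposition \ref{first}.
\end{proof}

\section{A comparison principle and uniqueness}
We use the test functions of D\'iaz and Sa\'a \cite{DS}, regularized as in Lindqvist \cite{Lin}.

\begin{lemma}\label{comp}
Let $D$ be a bounded domain and let $u,v\in W^{1,p}(D)\cap L^\infty(D)$ be positive solutions of \eqref{eq} in $D$, with $(u-v)_+\in W^{1,p}_0(D)$. If $u\leq v$ at one point of $D$, then $u\leq v$ in $D$.
\end{lemma}
\begin{proof}
For $t>0$ set $u_t=u+t$, $v_t=v+t$ and $\phi=(u_t^p-v_t^p)_+$. The functions $\phi u_t^{1-p}$ and $\phi v_t^{1-p}$ belong to $W^{1,p}(D)$ and lie between $0$ and $C_t(u-v)_+$, so they belong to $W^{1,p}_0(D)$. Test the equations of $u$ and $v$ with them, respectively, and subtract. With $X=\nabla\log u_t$ and $Z=\nabla\log v_t$, we find
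$$\int_{\{u>v\}}\big[u_t^p\,\mathcal B(X,Z)+v_t^p\,\mathcal B(Z,X)\big]=\lambda\int_D\Big[\Big(\frac u{u_t}\Big)^{p-1}-\Big(\frac v{v_t}\Big)^{p-1}\Big]\phi,$$
where $\mathcal B(X,Z)=|X|^p-|Z|^p-p|Z|^{p-2}\langle Z,X-Z\rangle$. By strict convexity, $\mathcal B\geq0$ with equality only for $X=Z$. As $t\to0$ the right hand side tends to zero by dominated convergence. By Fatou's lemma $\nabla\log u=\nabla\log v$ in $\{u>v\}$. Hence $(\log\frac uv)_+$ is constant in $D$, and it vanishes at one point.
\end{proof}

\begin{theorem}\label{unique}
For $1<p\leq N$ and $\lambda<\lambda_1$, the solution of \eqref{green} is unique.
\end{theorem}
\begin{proof}
Let $G_1,G_2$ be solutions and $t>1$. By Theorem \ref{exist}, $G_1<tG_2$ in $B_{2\epsilon}\setminus\{0\}$ for $\epsilon$ small. Since $0\leq(G_1-tG_2)_+\leq G_1$, Lemma \ref{comp} applies in $\Omega\setminus\overline{B_\epsilon}$ and gives $G_1\leq tG_2$. Let $t\to1$ and exchange the roles of $G_1$ and $G_2$.
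\end{proof}

\section{Asymptotic expansions and regularity of $H_\lambda$ at the pole}
In this section $\lambda\in\R$ and $u$ is as in Proposition \ref{first}. By homogeneity we may assume $\ell=1$. Set
$$h=u-\Gamma,\qquad v=r^ah,\qquad\xi=r^{a+1}\nabla h,\qquad M=r^{a+2}D^2h.$$
Then $r^{a+1}\nabla u=\xi-c_0\theta$ and $r^{a+2}D^2u=M+c_0[(a+2)\theta\otimes\theta-{\rm Id}]$. Near the origin $\nabla u\neq0$, and \eqref{eq} reads
$$\Delta u+(p-2)\langle D^2u\,n,n\rangle=-\lambda u^{p-1}|\nabla u|^{2-p},\qquad n=\frac{\xi-c_0\theta}{|\xi-c_0\theta|}.$$
Multiplying by $r^{a+2}$ and using $\Delta_p\Gamma=0$, we arrive at
\begin{equation}\label{main}
r^a\cL h=\cN:=Q(\theta,\xi,M)-\lambda r^p\,(r^a\Gamma+v)^{p-1}\,|\xi-c_0\theta|^{2-p},
\end{equation}
where
$$Q=(p-2)\Big[\langle M\theta,\theta\rangle-\langle Mn,n\rangle+c_0(a+2)\big(1-\langle n,\theta\rangle^2\big)\Big].$$
The function $Q$ is smooth for $|\xi|<c_0$, and it vanishes at $(\xi,M)=0$ together with its first derivatives in $(\xi,M)$. If $p<N$, then $r^a\Gamma=c_0/a$ and $v\to0$. If $p=N$, then $(r^a\Gamma+v)^{p-1}$ is a polynomial in $\log r$ and $v$, and $v=o(|\log r|)$.

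\medskip\noindent For an orthogonal map $T$, the function $u\circ T$ satisfies the same assumptions as $u$. Subtracting the two equations \eqref{main}, we see that $w=u-u\circ T$ solves a linear equation
\begin{equation}\label{diff}
\cL w=\mathcal Ew:=r^2\langle E_2,D^2w\rangle+r\langle E_1,\nabla w\rangle+E_0w.
\end{equation}
Here $E_0,E_1,E_2$ are the averages of $\partial_v\cN$, $\partial_\xi\cN$, $\partial_M\cN$ along the segment joining the triples $(v,\xi,M)$ of $u$ and $u\circ T$. By \eqref{small} they tend to $0$ as $r\to0$, uniformly in $T$. This allows us to improve \eqref{small} by a power of $r$.

\begin{proposition}\label{decay}
There are $\epsilon\in(0,\frac14]$, with $\epsilon<\min(\Sigma\setminus\{0\})$, and a constant $v_0$, with $v_0=0$ if $p<N$, such that $v-v_0$, $\xi$ and $M$ are $\Oi(r^\epsilon)$. Consequently $E_i=\Oi(r^\epsilon)$ in \eqref{diff}.
\end{proposition}
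\begin{proof}
Let $|e|=1$, let $T$ be the reflection across $e^\perp$ and $w=u-u\circ T$. Then $w=0$ on $e^\perp$, and $|w|\leq Cr^{-a}$ because $|\nabla u|\leq Cr^{-a-1}$.

We have $I(\frac12)=I(-a-\frac12)<I(1)=N-1$, and $N-1$ is the first Dirichlet eigenvalue of a hemisphere. So a spherical cap centered at $e$ and slightly larger than a hemisphere has first eigenvalue $\mu>I(\frac12)$. Its first eigenfunction $\phi$ is smooth and positive on the closed hemisphere $\{\langle\theta,e\rangle\geq0\}$. Over this hemisphere, the functions $\psi_+=r^{1/2}\phi$ and $\psi_-=r^{-a-1/2}\phi$ satisfy
$$\cL\psi_\pm=-\big(\mu-I(\tfrac12)\big)\psi_\pm,\qquad|\mathcal E\psi_\pm|\leq o(1)\psi_\pm\quad\text{as }r\to0.$$
Hence they are positive strict supersolutions of the elliptic operator $\cL-\mathcal E$ in the half ball $\{0<r\leq R,\ \langle x,e\rangle\geq0\}$, with $R$ independent of $e$. In particular this operator satisfies the maximum principle in the corresponding half annuli.

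Choose $C$, independent of $e$, such that $|w|\leq C\psi_+$ for $r=R$. Given $t>0$, we have $|w|\leq t\psi_-$ for all small $r$. Therefore $|w|\leq C\psi_++t\psi_-$ in the half ball, and $t\to0$ gives $|w|\leq Cr^{1/2}$. Any two points of $\partial B_r$ are exchanged by a reflection. So, if $\bar h(r)$ is the mean of $h$ on $\partial B_r$, then
$$|h-\bar h|\leq Cr^{1/2}.$$

\medskip\noindent By \eqref{small} we also know that $r^a(h-\bar h)=\Oi(1)$. Apply on rescaled annuli the interpolation inequality
$$\|f\|_{C^j}\leq C\|f\|_\infty^{1-j/k}\|f\|_{C^k}^{j/k}$$
with $k$ large. It gives $r^a(h-\bar h)=\Oi(r^{1/3})$. Thus $\xi=r^{a+1}\bar h'\,\theta+O(r^{1/3})$, where $r^{a+1}\bar h'\to0$. Inserting this into \eqref{flux}, we get
$$N\omega_N\big(c_0-r^{a+1}\bar h'\big)^{p-1}=1+O(r^{1/3}),$$
that is, $r^{a+1}\bar h'=O(r^{1/3})$. So $|\xi|\leq Cr^{1/3}$, and a second interpolation shows that $\xi$ and $M$ are $\Oi(r^{1/4})$.

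It remains to integrate $|\nabla h|\leq Cr^{-a-3/4}$. If $p=N$, then $h$ has a limit $v_0$ at the origin and $h-v_0=\Oi(r^{1/4})$. If $p<N$, then $v=\Oi(r^\epsilon)$ for $0<\epsilon<\min\{a,\frac14\}$. The claim on $E_i$ follows from the form of $\cN$.
\end{proof}

We need two facts about $\cL$.

\begin{lemma}\label{linear}
Let $\tau>-a$, $\tau\notin\{\gamma_k:k\geq0\}$. Let $w$ be smooth in a punctured ball, with $r^{a+1}|\nabla w|\to0$ as $r\to0$ and $\cL w=\Oi(r^\tau)$. Then there are spherical harmonics $Y_k$ of degree $k$ such that
$$w=\sum_{\gamma_k<\tau}r^{\gamma_k}Y_k(\theta)+\Oi(r^\tau).$$
\end{lemma}
\begin{proof}
Work in $0<r\leq R$ with $R$ small, and let $\|\cdot\|$ be the norm of $L^2(\Sp)$. Let $w_k(r)$ and $f_k(r)$ be the projections of $w(r\,\cdot)$ and $\frac1{p-1}(\cL w)(r\,\cdot)$ on the spherical harmonics of degree $k$. Since all the angular derivatives of $\cL w$ are $O(r^\tau)$, the numbers $F_k=\sup_rr^{-\tau}\|f_k(r)\|$ decay faster than any power of $k$. By \eqref{defL},
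$$(r\partial_r+a+\gamma_k)g_k=f_k,\qquad\text{where }g_k=(r\partial_r-\gamma_k)w_k.$$
The assumption on $\nabla w$ gives $r^a\|g_k\|\to0$. Here we use $\gamma_0=0$ for $k=0$, and the Poincar\'e inequality on $\Sp$ for $k\geq1$. Integrating from $0$, we find $\|g_k(r)\|\leq F_kr^\tau/(a+\tau)$.

Now integrate $r\partial_r(r^{-\gamma_k}w_k)=r^{-\gamma_k}g_k$. If $\gamma_k<\tau$, integration from $0$ gives $w_k=r^{\gamma_k}Y_k+O(r^\tau)$. If $\gamma_k>\tau$, integration from $R$ gives
$$\|w_k(r)\|\leq\Big(\frac rR\Big)^{\gamma_k}\|w_k(R)\|+\frac{F_k\,r^\tau}{(a+\tau)(\gamma_k-\tau)}\leq C\big(\|w_k(R)\|+F_k\big)r^\tau,$$
with $C$ independent of $k$. Summing the squares, we see that $z=w-\sum_{\gamma_k<\tau}r^{\gamma_k}Y_k$ satisfies $\|z(r\,\cdot)\|\leq Cr^\tau$. Since $\cL z=\Oi(r^\tau)$ and $\cL$ is elliptic and dilation invariant, interior estimates on rescaled annuli give $z=\Oi(r^\tau)$.
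\end{proof}

\begin{lemma}\label{solve}
For every $\sigma\in\R$ and every coefficient $P$ there is a coefficient $\tilde P$ such that $\cL\big(r^\sigma\tilde P(\log r,\theta)\big)=r^\sigma P(\log r,\theta)$.
\end{lemma}
\begin{proof}
With $t=\log r$, the equation is
$$\big[(I(\sigma)+\Delta_{\Sp})+I'(\sigma)\partial_t+(p-1)\partial_t^2\big]\tilde P=P.$$
Split $C^\infty(\Sp)$ into the kernel of $I(\sigma)+\Delta_{\Sp}$ and its orthogonal complement. On the complement $I(\sigma)+\Delta_{\Sp}$ is invertible and the other terms lower the degree in $t$, so we can solve by induction on the degree. On the kernel we are left with $I'(\sigma)\partial_t+(p-1)\partial_t^2$, which maps polynomials onto polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfull}]
By Serrin's theorem, $u$ satisfies \eqref{serrin}, and we normalize $\ell=1$ as above. Let $\cP$ be the set of finite sums of terms $r^sP(\log r,\theta)$, with $s\in\Sigma\setminus\{0\}$ and $P$ a coefficient. It is closed under products, under the operators $r\partial_{x_i}$, and under multiplication by $\log r$ and by smooth functions of $\theta$. Its elements are $\Oi(r^\epsilon)$, with $\epsilon$ as in Proposition \ref{decay}. We claim that for arbitrarily large $\tau$
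\begin{equation}\label{induct}
v=v_0+V+\Oi(r^\tau)\qquad\text{for some }V\in\cP.
\end{equation}
This holds for $\tau=\epsilon$. Assume it for some $\tau\geq\epsilon$. Then $\xi=\xi_V+\Oi(r^\tau)$ and $M=M_V+\Oi(r^\tau)$, where $\xi_V$ and $M_V$ have entries in $\cP$.

Along the segment from $(v,\xi,M)$ to $(v_0+V,\xi_V,M_V)$, the first derivatives of $\cN$ in these variables are $\Oi(r^\epsilon)$. So replacing the first triple by the second changes $\cN$ by $\Oi(r^{\tau+\epsilon})$. Next expand $\cN$ around $(v_0,0,0)$ by Taylor's formula, to a sufficiently high order. Recall that $Q(\theta,0,0)=0$, that $r^p\in\cP$, and that $\log r$ enters polynomially when $p=N$. We obtain
$$r^a\cL h=W+\Oi(r^{\tau+\epsilon})\qquad\text{with }W\in\cP.$$
By Lemma \ref{solve} there is $V'\in\cP$ with $r^a\cL(r^{-a}V')=W$. Choose $\tau'\in(\tau+\frac\epsilon2,\tau+\epsilon)\setminus\Sigma$. Lemma \ref{linear}, applied to $h-r^{-a}V'$ with exponent $\tau'-a$, gives
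$$v=V'+\sum_{a+\gamma_k<\tau'}r^{a+\gamma_k}Y_k+\Oi(r^{\tau'}).$$
All the terms of the sum are in $\cP$, except the one with $k=0$ when $p=N$, which is a constant and must equal $v_0$. So \eqref{induct} holds for $\tau'$, and the claim follows.

The coefficients of an asymptotic expansion are unique, so they do not depend on the step. The terms with $s>\tau$ are $\Oi(r^\tau)$, and the theorem is proved.
\end{proof}

We now identify the first terms.

\begin{proof}[Proof of Theorems \ref{thm0} and \ref{thm1}, except for optimality]
Existence and uniqueness are given by Theorems \ref{exist} and \ref{unique}. Take $u=G_\lambda$, so that $h=H_\lambda$. By Proposition \ref{decay}, $|\nabla H_\lambda|^{\bar q}\leq Cr^{\epsilon\bar q-N}$ near $0$. Away from $0$ we have $\nabla H_\lambda\in L^p$, and $\bar q\leq p$. This proves \eqref{class}.

The case $p=N=2$ is classical: $H_0$ is harmonic, and $\lambda\neq0$ was discussed in the Introduction. In all the other cases
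\begin{equation}\label{gap}
\gamma_2<a+2,\qquad\text{because}\qquad I(a+2)=2(a+2)(N-1)>2N.
\end{equation}
Set $\mu=a+1$ if $\lambda=0$ and $\mu=\min\{a+1,p\}$ if $\lambda\neq0$. Suppose that $\xi$ and $M$ are $\Oi(r^\tau)$ for some $\tau>0$. Then $\cN=\Oi(r^{\tau'})$ for all $0<\tau'<\min\{2\tau,\mu\}$. Since $\tau'-a<\gamma_1$, Lemma \ref{linear} shows, for $\tau'\neq a$, that $h$ is a constant plus $\Oi(r^{\tau'-a})$. Hence $\xi$ and $M$ are $\Oi(r^{\tau'})$. Starting from Proposition \ref{decay} and iterating, we get
\begin{equation}\label{boot}
\xi,\,M=\Oi(r^\tau)\ \text{ for all }\tau<\mu,\qquad v-v_0=\Oi(r^\tau)\ \text{ for all }\tau<\min\{a,\mu\}.
\end{equation}

\medskip\noindent Assume first that $\lambda=0$ or $p=N\geq3$. Then $\mu=a+1$, and \eqref{main} and \eqref{boot} give $\cL h=\Oi(r^\tau)$ for all $\tau<a+2$. By \eqref{gap} we can apply Lemma \ref{linear} with $\gamma_2<\tau<\min\{\gamma_3,a+2\}$. Since $r^{\gamma_1}Y_1$ is a linear function of $x$, this gives \eqref{exp0}. It also gives \eqref{exp1} for $p=N\geq3$, where $\beta=N>\gamma_2$.

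\medskip\noindent Assume now that $\lambda\neq0$ and $p<N$. By \eqref{main} and \eqref{boot},
$$\cN=-\lambda c_0a^{1-p}r^p+\Oi(r^\tau)\qquad\text{for all }\tau<\min\{2a+2,\,2p,\,p+a\}.$$
Since $I(\beta)=p(p^2-N)$ and $\cL(\log r)=N-p$, we have $\cL\Theta=-c_0a^{1-p}r^\beta$. Therefore
$$\cL(h-\lambda\Theta)=\Oi(r^\tau)\qquad\text{for all }\tau<\min\{a+2,\,\beta+p,\,p\}.$$
This minimum is larger than $s_*$, by \eqref{gap} and $\beta<p$. Moreover $s_*>-a$ and $r^{a+1}|\Theta'|\to0$. Lemma \ref{linear} with $\tau=s_*+\delta$, for $\delta>0$ small, gives \eqref{exp1}; the terms with $\gamma_k>\tau$ can be taken to be zero.

If $N\geq p^2$, then $s_*=\beta\leq0$ and $H_\lambda/\Theta\to\lambda$, so $H_\lambda$ is unbounded. If $N<p^2$, then $s_*>0$ and $H_\lambda$ is an affine function plus $\Oi(r^{s_*})$, hence of class $\cC^{s_*}$. In the same way $H_0$ is of class $\cC^{\gamma_2}$.
\end{proof}

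\section{Optimality of the exponents}
We show that the mode of degree two is present for every ellipsoid other than a ball. The flux argument in the second step below is in the spirit of the study of critical sets in \cite{DaSc}.

\begin{proposition}\label{ellipsoid}
Let $\Omega=\{\sum_ix_i^2/l_i^2<1\}$ with $l_1>l_2$, let $1<p\leq N$ and $\lambda<\lambda_1$. Let $T$ be the reflection which exchanges $x_1$ and $x_2$. Then
$$w:=H_\lambda-H_\lambda\circ T=r^{\gamma_2}Z(\theta)+o(r^{\gamma_2})$$
for a non-zero spherical harmonic $Z$ of degree two.
\end{proposition}
\begin{proof}
Write $G=G_\lambda$, so that $w=G-G\circ T$. By uniqueness, $G$ is even in each variable. By the boundary regularity of \cite{Lie} and the Hopf lemma of \cite{Va}, $G\in C^1(\bar\Omega\setminus\{0\})$ and $\nabla G\neq0$ on $\partial\Omega$.

\medskip\noindent\emph{Step 1: the sign of $w$.} Let $\mathcal K=\{x_1>|x_2|\}$ and $D=T\Omega\cap\mathcal K$. Since $l_1>l_2$, we have $D\subset\Omega$. On $\partial D\setminus\{0\}$ we have $G\circ T\leq G$: there is equality on $\partial\mathcal K$ by symmetry, and $G\circ T=0$ on $\partial(T\Omega)$. For $t>1$ we also have $G\circ T<tG$ near $0$. Apply Lemma \ref{comp} in $D\setminus\overline{B_\rho}$ with $\rho$ small, and let $t\to1$. We get $w\geq0$ in $D$. As $w$ is odd under $T$ and even in each variable,
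\begin{equation}\label{sign}
(x_1^2-x_2^2)\,w\geq0\qquad\text{near }0.
\end{equation}

\medskip\noindent\emph{Step 2: $w$ does not vanish identically near $0$.} Let $U$ be the connected component of $\{x\in\Omega\setminus\{0\}:\nabla G\neq0\}$ which contains a punctured ball around $0$. We first show that $\bar U$ meets $\partial\Omega$.

Suppose not. Since $\Delta_pG$ is locally bounded in $\Omega\setminus\{0\}$, the continuous field $X=|\nabla G|^{p-2}\nabla G$ belongs to $W^{1,2}_{\rm loc}(\Omega\setminus\{0\})$ by \cite{CM}. It vanishes on $\partial U\setminus\{0\}$. Hence $\chi_UX\in W^{1,2}_{\rm loc}(\Omega\setminus\{0\})$, with ${\rm div}(\chi_UX)=-\lambda\chi_UG^{p-1}$. Integrating over $\Omega\setminus B_\rho$ and letting $\rho\to0$, we find by \eqref{flux} that
$$-\lambda\int_UG^{p-1}=1,$$
so $\lambda<0$. On the other hand, $(1-\chi_U)X$ vanishes near $0$ and has divergence $-\lambda(1-\chi_U)G^{p-1}$. Testing with $G$, cut off near $0$, gives
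$$\int_{\Omega\setminus U}|\nabla G|^p=\lambda\int_{\Omega\setminus U}G^p.$$
Since $\Omega\setminus U$ has positive measure, $\lambda\geq0$, a contradiction.

Thus $U$ meets a connected collar of $\partial\Omega$ on which $\nabla G\neq0$, and so it contains this collar. In particular $U\not\subset T\Omega$.

Assume now that $w\equiv0$ near $0$. Let $U'$ be the set of points of $U\cap T\Omega$ near which $w$ vanishes identically. It is open and non-empty. If $x\in U$ is a limit of points of $U'$, then $G(Tx)=G(x)>0$, so $x\in T\Omega$ and $\nabla(G\circ T)(x)=\nabla G(x)\neq0$. Near $x$, both $G$ and $G\circ T$ solve a non-degenerate elliptic equation with analytic coefficients, hence they are real analytic, and $x\in U'$. So $U'=U$, which contradicts $U\not\subset T\Omega$.

\medskip\noindent\emph{Step 3: the leading term.} By Steps 1 and 2 and by symmetry, $w$ is a nonnegative and non-trivial solution of \eqref{diff} in $\mathcal K\cap B_R$, for $R$ small. By the linear Harnack inequality on rescaled domains, $w>0$ there and $w(\frac r2e_1)\geq c\,w(re_1)$ for $r\leq\frac R2$, with $c>0$ independent of $r$. So $w$ does not vanish to infinite order at $0$.

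By Proposition \ref{decay}, $w=\Oi(r^{\epsilon-a})$. If $w=\Oi(r^\tau)$ with $\tau>-a$, then \eqref{diff} gives $\cL w=\Oi(r^{\tau+\epsilon})$. By Lemma \ref{linear}, either $w=\Oi(r^{\tau+\epsilon/2})$, or
$$w=r^{\gamma_k}Z(\theta)+o(r^{\gamma_k})$$
for some $k$ and some non-zero spherical harmonic $Z$ of degree $k$. The second alternative must occur after finitely many steps. By \eqref{sign}, the non-zero analytic function $(\theta_1^2-\theta_2^2)Z$ is nonnegative on $\Sp$. So $Z$ is not orthogonal to the spherical harmonic $\theta_1^2-\theta_2^2$, and $k=2$.
\end{proof}

\begin{proof}[Proof of optimality in Theorems \ref{thm0} and \ref{thm1}]
Let $\Omega$ be an ellipsoid centered at $0$ which is not a ball. After a rotation, it is as in Proposition \ref{ellipsoid}. If $H_\lambda$ is of class $\cC^s$ near $0$ for some $s>\gamma_2$, then $w$ is a polynomial up to $O(r^s)$. Hence $r^{\gamma_2}Z$ is a non-zero homogeneous polynomial, and it is even. So $\gamma_2$ is an even integer, which happens only for $p=2$. This proves optimality in Theorem \ref{thm0}. It also proves it in Theorem \ref{thm1} when $\beta>\gamma_2$, because for $p=2$ we have $\beta=4-N\leq\gamma_2$.

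\medskip\noindent Finally, let $\Omega$ be arbitrary, $\lambda\neq0$, $(p,N)\neq(2,2)$ and $0<\beta\leq\gamma_2$. Then $p<N$. By \eqref{exp1}, the mean of $H_\lambda$ on $\partial B_r$ is $A+\lambda\Theta(r)+o(r^\beta)$. If $H_\lambda$ were of class $\cC^s$ for some $s>\beta$, this mean would be an even polynomial in $r$ up to $O(r^s)$. Then $\beta$ would be an even integer, and $\beta=2$ because $\gamma_2<4$. But $\beta=2$ means $N-p=(p-1)(p-2)$, so that $p>2$ and $\gamma_2<2=\beta$, a contradiction.
\end{proof}

\end{document}
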